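# Proof of the indirect Pauli exclusion effect in continuum Bose-Fermi mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the bosonic momentum distribution in the exact ground state of a three-dimensional Bose-Fermi mixture, taking the thermodynamic limit before the molecular limit. The masses are arbitrary and the pair potentials have finite range. We assume that dimers are strictly stable against larger clusters, and we prove this assumption when like particles are sufficiently large hard spheres. Averaged over a momentum window much narrower than $k_F$, the distribution equals the squared molecular wave function times the density of molecules that the Pauli principle allows to release a boson. The error is smaller by a power of $k_F$, uniformly in momentum and concentration. This proves the indirect Pauli exclusion effect and its threshold $n_B=n_F/2$, without diagrammatic approximations or a biased estimator.

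## 1 Introduction

Near a Feshbach resonance, a mixture of bosons and single-component fermions can be converted into a degenerate gas of fermionic molecules [1]. For densities $n_B\le n_F$ one expects two Fermi seas: molecules fill a ball of radius $P_{\rm CF}$, and unpaired fermions fill a ball of radius $k_{\rm UF}$. Taking a boson of momentum $k$ out of a molecule of momentum $P$ leaves behind a fermion of momentum $P-k$. This is forbidden when $|P-k|<k_{\rm UF}$, so bosons should be missing from the region $|k|<k_{\rm UF}-P_{\rm CF}$.

Fratini and Pieri [2] found this indirect Pauli exclusion effect in the T-matrix approximation, and Guidini et al. [3] derived its strong-coupling form within that approximation. Bertaina, Guidini and Pieri [4] supported it with fixed-node diffusion Monte Carlo simulations of up to seven bosons at $(k_Fa_{BF})^{-1}=3$. They stressed that their estimator is biased by the trial function, and named the removal of this bias as the main open task. Recent studies of related two-dimensional mixtures are also diagrammatic [5].

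Rigorous derivations of a gas of composite particles go back to Fefferman [6], Conlon, Lieb and Yau, and Graf and Schenker [7]. They concern the nondegenerate regime, in which the statistics of the molecules plays no role. Rigorous work on degenerate dilute Fermi gases [8] treats elementary particles.

Here we prove the effect for the exact ground state of a continuum Hamiltonian and obtain the whole distribution. The limiting profile is the one predicted in [3]. What is new is the proof that it is exact.

The leading energy asymptotics cannot give this result. Only a fraction of order $(k_Fa_{BF})^3$ of the bosons have momenta of order $k_F$. Moving that many bosons to $k=0$ would cost much less than the Fermi energy per particle. We therefore use the Schrödinger equation locally, through a localization that does not break dimers. Throughout, $\hbar=1$ and the potentials are fixed, so the molecular limit is $k_F\to0$.

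## 2 Momentum distribution of the exact ground state

Fermions have positions $x_i$ and bosons have positions $y_j$. The Hamiltonian is

$$
H=-\sum_i\frac{\Delta_{x_i}}{2m_F}-\sum_j\frac{\Delta_{y_j}}{2m_B}+\sum_{i,j}V(x_i-y_j)+\sum_{i<i'}U(x_i-x_{i'})+\sum_{j<j'}W(y_j-y_{j'}).
$$

All potentials are radial and have finite range. The repulsions $U$ and $W$ take values in $[0,\infty]$. The bosons have a hard core of diameter $R_c>0$, while $U$ may vanish. The potential $V$ is bounded and has range $R_0$.

Put $M=m_B+m_F$, $m_r=m_Bm_F/M$, $\alpha=m_B/M$ and $\beta=m_F/M$. A pair with centre of mass $X$ and relative coordinate $r$ has $x=X+\alpha r$ and $y=X-\beta r$. We assume that $-\Delta_r/2m_r+V$ has a lowest eigenvalue $-\epsilon_0<0$. Its normalized positive eigenfunction $\phi$ decays exponentially, and we write $\hat\phi(k)=\int e^{-ik\cdot r}\phi\,dr$.

Let $K=H+\epsilon_0N_B$. If some cluster has $K<0$, a dilute gas of dimers and atoms cannot be the grand-canonical ground state. As in [6], we assume a strict form of stability. Let $\varrho_p$ be the distance from particle $p$ to the nearest particle of the same species.

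**Condition (S).** There is $\delta>0$ such that, on $\mathbb R^3$ and for all particle numbers,

$$
K\ge\delta\,\mathcal W,\qquad \mathcal W=\sum_p(1+\varrho_p)^{-4}.
$$

**Proposition 1.** For any such $V$ and any masses, (S) holds if both $U$ and $W$ have a hard core of sufficiently large diameter $R_c$.

Choose $k_{\rm UF},P_{\rm CF}\ge0$, set $k_F^3=k_{\rm UF}^3+P_{\rm CF}^3$, and define

$$
K_\mu=K-\mu_A(N_F-N_B)-\mu_DN_B,\qquad \mu_A=\frac{k_{\rm UF}^2}{2m_F},\qquad \mu_D=\frac{P_{\rm CF}^2}{2M}.
$$

Let $\Psi$ be any normalized ground state of $K_\mu$, with definite particle numbers, in the Fock space over a Dirichlet cube $\Omega$. Call its eigenvalue $E_0$. With $b(y)$ the boson field, the momentum distribution and its local average are

$$
n_B(k)=\frac1{|\Omega|}\Big\|\int e^{-ik\cdot y}b(y)\Psi\,dy\Big\|^2,\qquad
\bar n_B(k)=\int\frac{dq}{(2\pi)^3}\,L^3|\hat\zeta(L(q-k))|^2\,n_B(q).
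$$

Here $\zeta$ is a fixed smooth real function supported in the unit ball, with $\|\zeta\|_2=1$. The density of molecules allowed to release a boson of momentum $k$ is

$$
\mathcal L(k)=(2\pi)^{-3}\,{\rm vol}\{P:\ |P|\le P_{\rm CF},\ |P-k|>k_{\rm UF}\}.
$$

**Theorem.** Assume (S). There are constants $\eta,k_0,C>0$, depending only on the masses, the potentials and $\zeta$, with the following property. Let $0<k_F\le k_0$ and $L=k_F^{-1-\eta}$. For all sufficiently large $\Omega$, the densities $N_B/|\Omega|$ and $N_F/|\Omega|$ equal $P_{\rm CF}^3/6\pi^2$ and $k_F^3/6\pi^2$ within $Ck_F^{3+\eta}$, and

$$
\boxed{\ \sup_{k\in\mathbb R^3}\Big|\bar n_B(k)-|\hat\phi(k)|^2\mathcal L(k)\Big|\le Ck_F^{3+\eta}.\ }\tag{1}
$$

If $k_{\rm UF}>P_{\rm CF}$, the unaveraged distribution also satisfies

$$
\int_{|k|\le k_{\rm UF}-P_{\rm CF}}n_B(k)\,dk\le Ck_F^{6+\eta}.\tag{2}
$$

Without Pauli blocking, a ball of radius comparable to $k_F$ would give an integral of order $k_F^6$ at any fixed positive concentration.

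## 3 Localization methodology

We write $\mathcal N=N_F+N_B$ and $\ell=(\ln k_F)^2$, and always take $k_F$ small. The symbols $c,C$ denote positive constants. The symbol $\tau$ denotes any quantity that vanishes faster than every power of $k_F$, such as $e^{-c\ell}$. Inequalities are meant for quadratic forms, and an operator often stands for its expectation value.

We use the IMS localization formula [9]. We also use the identity behind Agmon estimates [10]: for a ground state and a bounded real Lipschitz function $G$,

$$
\langle G\Psi,(K_\mu-E_0)G\Psi\rangle=\sum_p\frac{\|(\nabla_pG)\Psi\|^2}{2m_p}.\tag{3}
$$

Finally, we need a counting rule. Fix $R'\ge2R_0$, and consider any family of boson-fermion pairs with $|r|\le R_0$ in which at least one member has $\varrho_p\le R'$. *The number of these pairs is at most $C$ times the number of their members with $\varrho_p\le R'$.* Indeed, the hard core limits the number of pairs per fermion. If the fermion has $\varrho_i>R'$, it is the only fermion within $R_0$ of that boson.

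### 3.1 Separation of the pairs

In Sections 3.1 and 3.2, $\Psi$ is an arbitrary state of finite energy.

Fix $R\ge R_0$. For a pair $(i,j)$, let $D$ be the distance from its centre of mass to the nearest third particle. Let $\vartheta_{ij}$ rise linearly from $0$ to $\pi/2$ as $(|r|+R)/D$ goes from $1/8$ to $1/4$, and be constant otherwise. Put $J_{ij}=\cos\vartheta_{ij}$, so that $J_{ij}\ne0$ implies $|r|<D/4$.

Each particle belongs to at most one pair with $J_{ij}\neq0$. For two pairs sharing a particle, $D\le|r|+|r'|$ would give $3|r|<|r'|$, and symmetrically $3|r'|<|r|$. We can therefore define

$$
J_{i0}=\Big(1-\sum_jJ_{ij}^2\Big)^{1/2},\qquad J_{0j}=\Big(1-\sum_iJ_{ij}^2\Big)^{1/2}.
$$

Let $\Pi$ project on $\phi$ in the variable $r$, and let $2c_0\le\epsilon_0$ be the spectral gap above $-\epsilon_0$. Set

$$
\mathcal T=\sum_i\frac{\|\nabla_{x_i}J_{i0}\Psi\|^2}{2m_F}+\sum_{ij}\frac{\|\nabla_X\Pi J_{ij}\Psi\|^2}{2M}
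+c_0\sum_{ij}\|(1-\Pi)J_{ij}\Psi\|^2+c_0\sum_j\|J_{0j}\Psi\|^2 .
$$

**Lemma 1.** For $R$ large enough, $\mathcal T\le K+C\sum_pe^{-c\varrho_p}$. The constants do not depend on $U$, and are uniform in $W$ for $R_c$ bounded below.

*Proof.* Apply the IMS formula to each particle with its own partition, and drop $U$ and $W$. Each $J_{ij}\Psi$ then carries the full two-body Hamiltonian plus $\epsilon_0$, and each $J_{0j}\Psi$ carries at least $\epsilon_0$. We obtain $\mathcal T$ with $2c_0$ in place of $c_0$, up to two errors.

The first error is $\sum_{ij}(1-J_{ij}^2)V(x_i-y_j)$. Its terms require $|r|\le R_0$ and $D<16R$, hence $\min(\varrho_i,\varrho_j)\le17R$. By the counting rule it is at least $-C\sum_pe^{-c\varrho_p}$.

The second error is at most $CR^{-2}\sum_{ij}\|1_{ij}\Psi\|^2$, where $1_{ij}$ is the indicator of $0<\vartheta_{ij}<\pi/2$. On this set $J_{ij}^2+J_{0j}^2=1$, so

$$
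\sum_{ij}\|1_{ij}\Psi\|^2\le\sum_j\|J_{0j}\Psi\|^2+2\sum_{ij}\|(1-\Pi)J_{ij}\Psi\|^2+2\sum_{ij}\|1_{ij}\Pi J_{ij}\Psi\|^2 .
$$

For large $R$, the spare $c_0$ absorbs the first two sums.

In the last sum, $D$ does not depend on $r$, and $1_{ij}$ forces $|r|>D/8-R$. Each term is thus at most $C\langle J_{ij}^2e^{-cD}\rangle$. The nearest third particle lies within $5D/4$ of the member of the pair that has its species. Since each particle occurs in at most one such pair, the sum is at most $C\sum_pe^{-c\varrho_p}$. ∎

The next lemma transfers one-body Hardy inequalities to $\mathcal T$.

**Lemma 2.** Let $Y(x,Z)\in[0,1]$ depend on a point $x$ and a finite set $Z$. Assume $Y(x,Z)\le CY(X,Z)$ whenever $|x-X|\le{\rm dist}(X,Z)/4$. Assume also that, for some $\kappa\le1$,

$$
\kappa\int Y|\psi|^2\le\int|\nabla\psi|^2
$$

holds for $J_{i0}\Psi$ as a function of $x_i$ and for $\Pi J_{ij}\Psi$ as a function of $X$, with $Z$ the other particles of the species considered. Then $\kappa\sum_pY_p\le C\mathcal T$, where $Y_p$ is evaluated at particle $p$ and its like particles.

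*Proof.* For a fermion insert $1=J_{i0}^2+\sum_jJ_{ij}^2$, and for a boson insert $1=J_{0j}^2+\sum_iJ_{ij}^2$. In the pair terms replace $Y_p$ by $CY(X,Z)$, which commutes with $\Pi$. Use the Hardy inequality on $J_{i0}\Psi$ and $\Pi J_{ij}\Psi$, and use $Y\le1$ on the remaining terms. ∎

*Proof of Proposition 1.* The functions in Lemma 2 vanish within the distance $b=4R_c/5$ of $Z$. Along a ray in a Voronoi cell of $Z$, the Schwarz inequality gives $|\psi(r)|^2\le b^{-1}\int|\psi'(t)|^2t^2dt$. Integrating over the cell gives a version of Dyson's lemma [11]:

$$
\int|\nabla\psi|^2\ge b^2\int{\rm dist}(\cdot,Z)^{-4}|\psi|^2 .
$$

Lemma 2 with $Y=\min(1,R_c^4/{\rm dist}^4)$ and $\kappa=b^2/R_c^4$ yields $\mathcal T\ge cR_c^2\sum_p\varrho_p^{-4}$. For large $R_c$ this exceeds twice the error in Lemma 1, and (S) follows. ∎

From now on we assume (S). For $0<\gamma\le1/2$, put

$$
w(x)=(1+|x|^2)^{-\gamma/2},\qquad v(x)=\frac{w(x)}{1+|x|^2}.
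$$

Differentiation gives $-\Delta w\ge\gamma v/2$. Every smooth positive $F$ satisfies $\int|\nabla\psi|^2\ge\int(-\Delta F/F)|\psi|^2$. Taking $F=\sum_{z\in Z}w(\cdot-z)$, we can apply Lemma 2 with $\kappa=\gamma/2$ and

$$
Y(x,Z)=\frac{\sum_{z\in Z}v(x-z)}{\sum_{z\in Z}w(x-z)},
$$

where $0/0=0$. With this choice of $Y$, and constants independent of $\gamma$, we have

$$
\mathcal T+\mathcal W+\gamma\sum_pY_p\le CK,\qquad K\ge\mathcal T-C\mathcal W.\tag{4}
$$

### 3.2 Atoms and molecules as elementary fermions

We classify the particles of a configuration as follows.

- A boson is *lonely* if there is no fermion within $\ell$ of it.
- A particle is *bad* if it is a lonely boson or has $\varrho_p\le50\ell$. The number of bad particles in a set $S$ is $Q(S)$, and their total number is $Q$.
- A particle is *regular* if it is a fermion with no other particle within $20\ell$, or belongs to a pair with $|r|\le\ell$ and $D>20\ell$. Otherwise it is *irregular*.

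An irregular particle that is not bad lies within $20\ell$ of a bad particle of the other species. To see this, note that it has a particle of the other species within $20\ell$. Either that particle is lonely, or the two form a pair with $|r|\le\ell$ and a third particle nearby, which makes the partner bad.

Each bad particle serves in this way at most once, since two like particles within $40\ell$ are both bad. The number of irregular particles in $S$ is therefore at most $2Q(S')$, where $S'$ is the $20\ell$-neighbourhood of $S$.

Put $\mathcal D=\ell^4K+\tau\mathcal N$. Splitting with $\Pi$ and using the decay of $\phi$ gives

$$
\sum_{ij}\|1_{|r|>\ell}J_{ij}\Psi\|^2\le C\mathcal T+\tau N_B\le C\mathcal D.\tag{5}
$$

The number of lonely bosons is at most this sum plus $\sum_j\|J_{0j}\Psi\|^2$. The other bad particles number at most $C\ell^4\mathcal W$. Hence $Q\le C\mathcal D$.

We next relabel configurations, in the spirit of the Fock-Tani representation [12]. Join all particles at distance at most $\ell$. A connected component consisting of one boson and one fermion is a *molecule*. The other fermions are *atoms*, and the other bosons are *strays*.

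This relabelling is an isometry $\mathcal J$ into a Fock space with three species. Its atom field $a(x)$ and molecule field $d(X,r)$ obey exact canonical anticommutation relations. We put $\tilde\Psi=\mathcal J\Psi$ and $d(X)=\int\phi(r)d(X,r)\,dr$.

Let $N_A$ count atoms, $N_S$ strays, $N_D$ molecules in the state $\phi$, and $N_*$ all other molecules. Then

$$
N_F=N_A+N_D+N_*,\qquad N_B=N_D+N_*+N_S.\tag{6}
$$

Let $f(x)$ be the original fermion field, and let $\chi(X)$ project on configurations with no particle within $20\ell$ of $X$. Adding an isolated atom or pair changes no other label. Thus, for $|r|\le\ell$,

$$
\chi(x)a(x)\mathcal J=\mathcal J\chi(x)f(x),\qquad \chi(X)d(X,r)\mathcal J=\mathcal J\chi(X)f(x)b(y).\tag{7}
$$

For fixed $\Lambda\ge1$, let $E=\Lambda k_F^2$ and $t_s(p)=\min(p^2/2m_s,E)$, where $s=A,D$, $m_A=m_F$ and $m_D=M$. Let $T$ be the kinetic energy of the fields $a(x)$ and $d(X)$ with these dispersions.

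**Lemma 3.** We have $Q+N_S+N_*\le C\mathcal D$ and $T\le\mathcal T+C_\Lambda k_F\mathcal D$.

*Proof.* Let $\psi_A(x)$ be $f(x)\Psi$ multiplied by the function $J_{i0}$ of the removed fermion. Let $\psi_P(X,r)$ be $f(x)b(y)\Psi$ multiplied by the function $J_{ij}$ of the removed pair. We claim that

$$
\int\|a(x)\tilde\Psi-\mathcal J\psi_A(x)\|^2dx+\iint\|d(X,r)\tilde\Psi-\mathcal J\psi_P(X,r)\|^2dX\,dr\le C\mathcal D.\tag{8}
$$

Where $\chi=1$, Eq. (7) shows that the differences come only from pairs with $J_{ij}\ne0$ and $|r|>\ell$. These are bounded by (5). Where $\chi=0$, every contribution counts such a pair or an irregular particle, because regular pairs have $J_{ij}=1$. This proves (8).

Applying $1-\Pi$ to the second term bounds $N_*$. Strays are irregular, which bounds $N_S$. Finally, $t_s\le p^2/2m_s$, $t_s\le E$ and the triangle inequality give $T^{1/2}\le\mathcal T^{1/2}+(CE\mathcal D)^{1/2}$. Square this and use $\mathcal T\le C\mathcal D$. ∎

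Suppose $\Psi$ is supported in a bounded convex set $\Omega'$. Let $\nu_s(p)$ be the momentum distributions of $a$ and $d$, normalized by $|\Omega'|$ in the same way as $n_B$. The anticommutation relations give $0\le\nu_s\le1$. As in the Li-Yau bound [13], this implies

$$
E(N_A+N_D)\le T+CE^{5/2}|\Omega'|.
$$

By (4), (6) and Lemma 3, we obtain $E\mathcal N\le C_2K+CE^{5/2}|\Omega'|$ for small $k_F$, with $C_2$ independent of $\Lambda$. Also $K_\mu\ge K-C_1k_F^2\mathcal N$. We now fix $\Lambda$ large, and in particular so that $E\ge\mu_s+k_F^2$. The result is

$$
K_\mu\ge\tfrac14K+k_F^2\mathcal N+c\ell^{-4}Q+c\gamma\sum_pY_p-Ck_F^5|\Omega'|.\tag{9}
$$

In particular, ground states exist. Since the vacuum gives $E_0\le0$, they satisfy

$$
\langle\mathcal N\rangle\le Ck_F^3|\Omega|,\qquad \langle K\rangle\le Ck_F^5|\Omega|,\qquad \langle\mathcal D\rangle\le C\ell^4k_F^5|\Omega|.\tag{10}
$$

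### 3.3 Local structure of the ground state

Set $\eta=\gamma/20$, $\lambda=k_F^{-\eta}$ and $L=\lambda/k_F$. The value of $\gamma$ is fixed in Lemma 5.

Let $B(z,\rho)$ denote the ball of centre $z$ and radius $\rho$. For a point $z_0$, put $\theta(x)=e^{-|x-z_0|/L}$ and $\mathcal N_\theta=\sum_p\theta_p$, where $\theta_p$ is the value of $\theta$ at particle $p$. Let $\mathcal R_z$ be the sum of $v$ over like pairs in $B(z,L/2)$, divided by the sum of $w$ over like pairs in $B(z,2L)$. Sums over like pairs always run over ordered pairs.

**Lemma 4.** On all states in $\Omega$, with $C$ independent of $\gamma$, $z_0$ and $\Omega$,

$$
C(K_\mu-E_0)\ge k_F^2\mathcal N_\theta+\gamma L^{-3}\int\theta(z)\mathcal R_z\,dz-Ck_F^2\lambda^3.\tag{11}
$$

*Proof.* We divide the particles into an inner and an outer group, as in geometric localization [14]. An independent assignment would break dimers, so we let each fermion follow a nearby boson.

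Let $\omega(x)$ equal $\pi/2$ in $B(z,L)$ and decrease linearly to $0$ across a layer of thickness $1/k_F$. A particle with angle $\omega_p$ receives the label $1$ (inner) with amplitude $\sin\omega_p$, and the label $0$ (outer) with amplitude $\cos\omega_p$. For bosons, take $\omega_j=\omega(y_j)$. Given the boson labels, take for fermions

$$
\omega_i=(1-g_0)\,\omega(x_i)+g_1\big(\tfrac\pi2-\omega(x_i)\big).
$$

Here $g_\sigma$ depends on the distance from $x_i$ to the nearest boson with label $\sigma$. It equals $1$ up to $\ell$, vanishes beyond $2\ell$, and is linear in between.

The products of these amplitudes form a quadratic partition of unity. Each product is symmetric among like particles with equal labels. Since the fermion amplitudes are normalized for each choice of boson labels, the cross terms in the IMS error vanish. That error is therefore at most $C$ times the average of $\sum_p|\nabla\omega_p|^2$ over the boson labels.

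Farther than $2\ell$ from the layer, all angles are locally constant. Near the layer, $\nabla g_\sigma\ne0$ requires a boson at a distance between $\ell$ and $2\ell$, which makes the fermion irregular. Let $\Sigma_z$ be the $30\ell$-neighbourhood of the layer. The IMS error is then at most

$$
Ck_F^2\mathcal N(\Sigma_z)+CQ(\Sigma_z).
$$

A fermion within $R_0$ of a boson receives the same label, unless it is within $2\ell$ of the layer and a second boson is within $2\ell$ of it. By the counting rule, the interaction between the two groups is at least $-CQ(\Sigma_z)$.

The outer group has $K_\mu\ge E_0$. The inner group lies in $B(z,2L)$ and includes every particle in $B(z,L-2\ell)$. Applying (9) to it gives

$$
\begin{aligned}
K_\mu-E_0\ge{}&(k_F^2\mathcal N+c\ell^{-4}Q)(B(z,L/2))+c\gamma\mathcal R_z-Ck_F^2\lambda^3\\
&-C(k_F^2\mathcal N+Q)(\Sigma_z).
\end{aligned}
$$

Integrate against $L^{-3}\theta(z)\,dz$. The weight $\theta$ varies by a bounded factor on the scale $L$, and $|\Sigma_z|\le CL^3/\lambda$. Since $\lambda\gg\ell^4$, the first term absorbs the last. ∎

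From here on, $\Psi$ is a ground state and $\mathcal N_z$ counts the particles in $B(z,3L)$.

**Lemma 5.** For a sufficiently small fixed $\gamma$ and all large $\Omega$:

(a) The expected number of lonely bosons is at most $\tau N_B$.

(b) With $n_0=C\lambda^3$, we have $\langle\mathcal N_z^2\,1_{\mathcal N_z>n_0}\rangle\le\tau$ for every $z$.

(c) $\langle\mathcal W\rangle\le Ck_F^{5+\gamma/2}|\Omega|$.

*Proof.* (a) Let $s$ be the distance from $y_1$ to the nearest fermion. In (3) take

$$
G=\exp[\kappa_0(\min(s,\ell)-R_0)_+]-1,\qquad \kappa_0^2=m_r\epsilon_0/4 .
$$

Where $G\ne0$, this boson feels no attraction. It contributes at least $\epsilon_0+\mu_A-\mu_D\ge\epsilon_0/2$ to $K_\mu$, and the other particles contribute at least $E_0$. Thus

$$
\tfrac12\epsilon_0\|G\Psi\|^2\le\frac{\kappa_0^2}{m_r}\big(\|G\Psi\|^2+1\big).
$$

This gives $\|G\Psi\|\le1$, so the probability that $s>\ell$ is at most $Ce^{-2\kappa_0\ell}$.

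(b) Take $G=e^{\mathcal N_\theta/2}$. Then $\sum_p|\nabla_pG|^2\le\mathcal N_\theta G^2/4L^2$. Since $L^{-2}\ll k_F^2$, Eqs. (3) and (11) give

$$
\langle(\mathcal N_\theta-n_1)e^{\mathcal N_\theta-n_1}\rangle\le0,\qquad n_1=C\lambda^3 .
$$

The function $te^t$ is bounded below, so $\langle e^{\mathcal N_\theta-n_1}\rangle\le C$. The claim follows from $\mathcal N_{z_0}\le e^3\mathcal N_\theta$ and $e^{-c\lambda^3}\le\tau$.

(c) If there is no like pair, then $\mathcal W=0$. Otherwise take $G^2=\sum\theta_p\theta_{p'}w_{pp'}$, summed over like pairs, where $w_{pp'}$ is $w$ at their separation $r_{pp'}$. The Schwarz inequality and $|\nabla w|^2\le\gamma^2vw$ give

$$
\sum_p|\nabla_pG|^2\le CL^{-2}G^2+C\gamma^2\sum\theta_p\theta_{p'}v_{pp'}.
$$

On the other hand, $G^2\mathcal R_z\ge c\,\theta(z)^2\sum v_{pp'}$, where this last sum runs over like pairs in $B(z,L/2)$.

Insert both bounds in (3) and (11), and integrate over $z_0$. Use $\int\theta_p\theta_{p'}dz_0\le CL^3e^{-r_{pp'}/2L}$, and use $v\le4w/L^2$ at distances above $L/2$. With

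$$
\mathcal V=\sum_{r_{pp'}\le L/2}v_{pp'},\qquad \mathcal F=\sum w_{pp'}e^{-r_{pp'}/2L},
$$

we find

$$
\gamma\langle\mathcal V\rangle\le C\gamma^2\langle\mathcal V\rangle+Ck_F^2\lambda^3\langle\mathcal F\rangle .
$$

The constant does not depend on $\gamma$, so we fix $\gamma$ with $C\gamma\le1/2$. Next split $\mathcal F$ at the distance $r_1=c_1k_F^{-1}\lambda^{-3/2}$:

$$
\mathcal F\le2r_1^2\mathcal V+r_1^{-\gamma}\sum e^{-r_{pp'}/2L}.
$$

For small $c_1$, the first term is absorbed on the left. Covering $\Omega$ by cubes of side $L$ and using (b), the last sum has expectation at most $C\lambda^6|\Omega|/L^3$. Hence

$$
\langle\mathcal V\rangle\le C\lambda^7k_F^{5+\gamma}|\Omega|\le Ck_F^{5+\gamma/2}|\Omega|.
$$

Finally, $\mathcal W\le\mathcal V+16L^{-4}\mathcal N$. ∎

### 3.4 The two Fermi seas

Let $\nu_A^0$ and $\nu_D^0$ be the indicators of the balls of radii $k_{\rm UF}$ and $P_{\rm CF}$. Define the free grand-canonical energy density

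$$
e_0=-\sum_s\int\frac{dp}{(2\pi)^3}\Big(\mu_s-\frac{p^2}{2m_s}\Big)_+ .
$$

**Lemma 6.** For large $\Omega$, $\ \sum_s\int|\nu_s-\nu_s^0|\,dp\le Ck_F^{3+\gamma/4}$.

*Proof.* We first bound $E_0$ from above. Fill $\Omega$ with cubes of side $L_1=k_F^{-3/2}$, separated by corridors of width $4\ell$. In each cube, let $\Theta$ be the product of two Slater determinants, for atoms and for molecular centres, that fill the Dirichlet modes up to $\mu_A$ and $\mu_D$. By a Riemann-sum estimate, its free grand-canonical energy is at most $L_1^3(e_0+Ck_F^4/L_1)$.

Multiply $\Theta$ by a function of the smallest distance between its coordinates, rising linearly from $0$ at $4\ell$ to $1$ at $5\ell$. Give each molecule the internal state $\phi$, cut off smoothly within $|r|<\ell$ at an energy cost $\tau$. The resulting vector is in the range of $\mathcal J$, and distinct clusters do not interact.

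The pair densities of $\Theta$ are at most $Ck_F^6$. The distance cutoff therefore removes a probability at most $Ck_F^6\ell^3L_1^3\ll1$. By the identity (3) for $\Theta$, it costs an energy at most $Ck_F^6\ell L_1^3$. Thus

$$
E_0\le|\Omega|\big(e_0+Ck_F^{11/2}\big).
$$

For the lower bound, Eqs. (4) and (6) and Lemma 3 give

$$
K_\mu\ge T-\mu_AN_A-\mu_DN_D-Ck_F\mathcal D-C\mathcal W .
$$

Since $0\le\nu_s\le1$, the first three terms equal

$$
|\Omega|e_0+|\Omega|\sum_s\int\frac{dp}{(2\pi)^3}\,|t_s-\mu_s|\,|\nu_s-\nu_s^0| .
$$

By (10), Lemma 5(c) and the upper bound, these integrals are at most $Ck_F^{5+\gamma/2}$. The set where $|t_s-\mu_s|\le k_F^{2+\gamma/4}$ has volume at most $Ck_F^{3+\gamma/4}$. On its complement we divide by $k_F^{2+\gamma/4}$. ∎

Together with (6), (10) and Lemma 3, this proves the statement on the densities.

## 4 Evaluation of the bosonic momentum distribution

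Fix $k$. Put $h_z(y)=L^{-3/2}\zeta((y-z)/L)e^{ik\cdot y}$ and $b(h_z)=\int\bar h_z(y)b(y)\,dy$. For a family of vectors $u_z$, define

$$
[u]^2=\frac1{|\Omega|}\int_{{\rm dist}(z,\Omega)\le L}\|u_z\|^2\,dz .
$$

Plancherel's theorem gives $\bar n_B(k)=[b(h)\Psi]^2$. We call a family *negligible* if $[u]^2\le Ck_F^{3+2\eta}$. Note that

$$
\lambda^3k_F^{3+\gamma/4}=k_F^{3+2\eta}.
$$

All estimates below are uniform in $k$.

### 4.1 Removing a boson turns a molecule into an atom

Split $b(h_z)\Psi$ according to whether the removed boson is lonely, irregular but not lonely, or regular.

For the lonely part, the Schwarz inequality and Lemma 5(a) give $[\,\cdot\,]^2\le\tau$.

For the second part, $y$ must lie within $\ell$ of a fermion of the remaining configuration. The integral of $|h_z|^2$ over such $y$ is at most $CL^{-3}\ell^3\mathcal N_z$. Apply the Schwarz inequality at each fixed remaining configuration, and then Lemma 5(b). This gives

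$$
[\,\cdot\,]^2\le C\ell^3n_0\langle Q\rangle/|\Omega|+\tau\le C\ell^7\lambda^3k_F^5 .
$$

Both parts are negligible.

Removing a regular boson leaves its partner as an atom and changes no other label. By (7), the image of the regular part under $\mathcal J$ is exactly

$$
\iint_{|r|\le\ell}\bar h_z(y)\,a^\dagger(x)\,\chi(X)\,d(X,r)\tilde\Psi\;dX\,dr.\tag{12}
$$

Let $N_z^A$ count the atoms in $B(z,2L)$. For vectors $u(x)$ supported in this ball, the anticommutation relations and the Schwarz inequality give

$$
\Big\|\int a^\dagger(x)u(x)\,dx\Big\|^2\le\int\langle u(x),(N_z^A+1)u(x)\rangle\,dx.\tag{13}
$$

In both of our uses of (13), we may replace $N_z^A$ by $n_0$ at a cost $\tau$. Indeed, $N_z^A$ commutes with $\chi$ and with the molecule fields. The remainder is thus bounded by a fixed power of $1/k_F$ times the expectation in Lemma 5(b).

Let $\phi_\ell=\phi\,1_{|r|\le\ell}$. By Lemma 3,

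$$
\iint_{|r|\le\ell}\|\chi(X)d(X,r)\tilde\Psi-\phi_\ell(r)d(X)\tilde\Psi\|^2\,dX\,dr\le C(Q+N_*)\le C\mathcal D .
$$

Make this replacement in (12). By (13) and the Schwarz inequality in $r$, the error again satisfies $[\,\cdot\,]^2\le C\ell^7\lambda^3k_F^5$. Up to negligible terms, we conclude that

$$
\mathcal Jb(h_z)\Psi=S\tilde\Psi,\qquad S=\iint\mathsf B(x,X)\,a^\dagger(x)d(X)\,dx\,dX,\tag{14}
$$

where

$$
\mathsf B(x,X)=\alpha^{-3}\phi_\ell(r)\,\bar h_z(X-\beta r),\qquad r=\frac{x-X}{\alpha}.
$$

This kernel is supported in $B_z\times B_z$, with $B_z=B(z,2L)$. The integral of $|\mathsf B|$ over either variable is at most $CL^{-3/2}$. By the Schur test, $\|\mathsf B\|\le CL^{-3/2}$.

### 4.2 Pauli blocking

Let $\pi_A$ and $\pi_D$ project on the two Fermi balls. Split $a=a_<+a_>$ and $d=d_<+d_>$ into parts inside and outside them. The operators $a_<(x)$ and $d_<(X)$ are bounded, with norms at most $Ck_F^{3/2}$.

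Lemma 6 controls the local numbers of excitations. For large $\Omega$, each of the four vectors

$$
\xi(x)=a_>(x)\tilde\Psi,\quad d_>(x)\tilde\Psi,\quad a_<^\dagger(x)\tilde\Psi,\quad d_<^\dagger(x)\tilde\Psi
$$

satisfies

$$
\frac1{|\Omega|}\int_{{\rm dist}(z,\Omega)\le L}dz\int_{B_z}\|\xi(x)\|^2dx\le CL^3k_F^{3+\gamma/4}.\tag{15}
$$

For the first two vectors this is immediate. For atom holes, use

$$
\|a_<^\dagger(x)\tilde\Psi\|^2=\frac{k_{\rm UF}^3}{6\pi^2}-\|a_<(x)\tilde\Psi\|^2 .
$$

The integral of the last term outside $\Omega$ is at most $\int_{\Omega^c}\int_\Omega|\pi_A(x-x')|^2dx'dx$. This is $o(|\Omega|)$, because the kernel of $\pi_A$ is square integrable. Molecular holes are treated identically.

Write $S=S_0+S_1+S_2$, where the three terms contain $a_>^\dagger d_<$, $a^\dagger d_>$ and $a_<^\dagger d_<$, respectively. Equation (13) gives

$$
\|S_1\tilde\Psi\|^2\le CL^{-3}n_0\int_{B_z}\|d_>(X)\tilde\Psi\|^2dX+\tau .
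$$

Anticommuting $d_<$ to the left and using its norm gives

$$
\|S_2\tilde\Psi\|^2\le Ck_F^3\int_{B_z}\|a_<^\dagger(x)\tilde\Psi\|^2dx .
$$

By (15), both terms are negligible.

In $\|S_0\tilde\Psi\|^2$, insert

$$
a_>(x')a_>^\dagger(x)=(1-\pi_A)(x',x)-a_>^\dagger(x)a_>(x').
$$

After bounding the two factors $d_<$ by their norms, the second term contributes at most $Ck_F^3\int_{B_z}\|a_>(x)\tilde\Psi\|^2dx$ in absolute value.

The first term is the expectation of the one-body molecular operator

$$
\mathsf C=\pi_D\mathsf B^*(1-\pi_A)\mathsf B\,\pi_D,\qquad 0\le\mathsf C\le CL^{-3}\pi_D1_{B_z}\pi_D .
$$

This expectation differs from ${\rm tr}\,\mathsf C$ by at most $CL^{-3}\int_{B_z}\|d_<^\dagger(X)\tilde\Psi\|^2dX$. Using (15) once more, we get

$$
[S_0\tilde\Psi]^2={\rm tr}\,\mathsf C+O(k_F^{3+2\eta}).\tag{16}
$$

The operator $\mathsf B$ takes a molecule of momentum $P$ to an atom of momentum $P-q$, with amplitude $\overline{\hat h_z(q)}\,\hat\phi_\ell(q-\alpha P)$. Hence the trace does not depend on $z$ and equals

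$$
{\rm tr}\,\mathsf C=\int\frac{dq}{(2\pi)^3}L^3|\hat\zeta(L(q-k))|^2\int_{|P|\le P_{\rm CF},\ |P-q|>k_{\rm UF}}\frac{dP}{(2\pi)^3}\,|\hat\phi_\ell(q-\alpha P)|^2 .
$$

The function $\hat\phi$ is bounded and Lipschitz, and $|\hat\phi_\ell-\hat\phi|\le\tau$. Also $\mathcal L\le Ck_F^3$, and $\mathcal L$ has Lipschitz constant at most $Ck_F^2$. Therefore

$$
{\rm tr}\,\mathsf C=|\hat\phi(k)|^2\mathcal L(k)+O(k_F^4+k_F^2/L).
$$

The negligible terms change $[S_0\tilde\Psi]\le Ck_F^{3/2}$ by $O(k_F^{3/2+\eta})$. They thus change its square by $O(k_F^{3+\eta})$. This proves (1).

For (2), let $k_-=k_{\rm UF}-P_{\rm CF}$. At least half of the averaging kernel lies within $C/L$ of its centre. Since $n_B\ge0$,

$$
\int_{|k|\le k_-}n_B\,dk\le2\int_{|k|\le k_-+C/L}\bar n_B\,dk .
$$

On the larger ball $\mathcal L\le Ck_F^2/L$, so (1) gives (2). The theorem is proved. ∎

## 5 Comparison with T-matrix and Monte Carlo results

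Put $k_\pm=k_{\rm UF}\pm P_{\rm CF}$, and let $n_B=P_{\rm CF}^3/6\pi^2$ and $n_F=k_F^3/6\pi^2$. The volume of the intersection of two balls gives, with $k=|k|$,

$$
\mathcal L(k)=\begin{cases}
\max(0,\,2n_B-n_F), & k\le|k_-|,\\[4pt]
n_B-\dfrac{(k_+-k)^2(k^2+2kk_+-3k_-^2)}{96\pi^2k}, & |k_-|<k<k_+,\\[8pt]
n_B, & k\ge k_+.
\end{cases}
$$

For a weakly bound dimer, $|\hat\phi(k)|^2$ approaches $8\pi a_{BF}^3/(1+k^2a_{BF}^2)^2$. The profile in (1) then agrees at leading order with the strong-coupling T-matrix expression, Eq. (26) of [3].

The theorem establishes, in the molecular limit, three features of the curves in [4].

- For $n_B<n_F/2$, the ball $k<k_{\rm UF}-P_{\rm CF}$ is empty at leading order.
- For $n_B>n_F/2$, the low-momentum distribution is a plateau of height $|\hat\phi(0)|^2(2n_B-n_F)$. The threshold $1/2$ is therefore sharp.
- Beyond $k_{\rm UF}+P_{\rm CF}$, the distribution divided by $n_B$ is the two-body function $|\hat\phi(k)|^2$ at every concentration.

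At the threshold itself, the simulations in [4] were inconclusive below $k_F$. There we find, for $k\le2P_{\rm CF}$,

$$
\mathcal L(k)=n_B\Big[\frac{3k}{4P_{\rm CF}}-\frac{k^3}{16P_{\rm CF}^3}\Big].
$$

The limiting profile thus vanishes linearly at the origin.

## 6 Concluding remarks

We have proved the indirect Pauli exclusion effect for exact ground states in the thermodynamic limit, for all mass ratios and all concentrations up to one. The result is unconditional for sufficiently large hard cores between like particles, combined with any bounded, radial, finite-range binding potential.

Three limitations remain. For fermions with no mutual interaction, the theorem applies whenever (S) holds, but we have not verified (S) in that case. The constants are not optimized, so we obtain no numerical error bar at $(k_Fa_{BF})^{-1}=3$. Finally, Eq. (2) bounds the occupation of the excluded region without asserting that it vanishes at finite density.
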